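\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}[1]{\langle #1\rangle}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{\textbf{Decay of the parabolic semigroup in stochastic homogenization:
a short proof through the resolvent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Clozeau's theorem on the fluctuations of the time dependent flux for elliptic systems with slowly decorrelating Gaussian coefficients, and of the optimal decay of the associated semigroup. A contour integral writes this flux as an average of fluxes of massive correctors with complex mass. One elliptic sensitivity estimate, uniform in the mass, then gives the theorem, with no parabolic regularity theory and no bootstrap in time. The resulting bounds are uniform in time, contain fewer logarithms, and have better stochastic integrability. The only regularity result we need is proved in an appendix.
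\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Kozlov \cite{Ko} and of Papanicolaou and Varadhan \cite{PV}, it is known that an elliptic operator $-\nabla\cdot a\nabla$ with stationary and ergodic coefficients behaves on large scales like an operator with constant coefficients. The rate at which this happens is governed by the corrector, which solves $-\nabla\cdot a(\nabla\phi+e)=0$ for a given unit vector $e$. One way to reach the corrector is to let $t\uparrow\infty$ in
\begin{equation}\label{para}
\partial_t\phi(t)-\nabla\cdot a(\nabla\phi(t)+e)=0,\qquad \phi(0)=0 .
\end{equation}
The speed of this relaxation is measured by the semigroup $u=\partial_t\phi$, which solves $\partial_tu=\nabla\cdot a\nabla u$ with $u(0)=\nabla\cdot ae$.

The optimal decay of $u$ is due to Gloria, Neukamm and Otto \cite{GNO15} for discrete equations under a spectral gap inequality. For a finite range of dependence it is due to Gloria and Otto \cite{GO}; see also Armstrong, Kuusi and Mourrat \cite[Chapter 9]{AKM}. Clozeau \cite{Cl} treated Gaussian coefficients whose covariance decays like $|x|^{-\beta}$, for any $\beta>0$. His main theorem bounds the fluctuations of spatial averages of the flux $q(t)=a(\nabla\phi(t)+e)$ and of $\nabla\phi(t)$, and the decay of $u$ follows from it. The method was extended to second-order correctors in \cite{CW}.

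The proof in \cite{Cl}, which to our knowledge is the only one available, differentiates \eqref{para} with respect to $a$. The derivative is a time integral of $\nabla u$ against the solution of a backward parabolic problem. This integral is singular at $t=0$, and the a priori bound $|\nabla u|\lesssim t^{-1}$ makes it diverge logarithmically for large $t$. The argument is therefore run twice: a suboptimal fluctuation bound improves the decay of $u$, which is then fed back. Both rounds rest on the parabolic large-scale regularity theory of \cite{BCF} and on the moment bounds of \cite{GNOreg}.

In this note we remove the time variable before differentiating. If $q_z$ is the flux of the corrector with complex mass $z$, then
\[
q(t)=\frac1{2\pi i}\int_\Gamma e^{\zeta}\,q_{\zeta/t}\,\frac{\mathrm{d}\zeta}{\zeta}
\]
for a fixed contour $\Gamma$ on which $e^\zeta/\zeta$ is integrable. A fluctuation bound for $q_z$ that is uniform in $z$ thus passes to $q(t)$ without loss. The derivative of $q_z$ is a product of two gradients, and a single Lipschitz estimate controls both. The two parts of Clozeau's theorem then reduce to the evaluation of one dyadic sum.

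The tools we combine are not new. Contour integrals are used in periodic homogenization to transfer error estimates from the resolvent to the semigroup, by Meshkova and Suslina \cite{MS}, by Meshkova \cite{Me} (with a contour depending on time, as here), and recently by Wang \cite{Wa}. Our sensitivity estimate adapts to complex masses the duality argument that Gloria, Neukamm and Otto \cite{GNOq} gave for $z=0$. The passage from the flux to the semigroup is a variant of \cite[Lemma 6]{GO}. The large-scale mean-value property goes back to Avellaneda and Lin \cite{AL} and to Armstrong and Smart \cite{AS}, and it is proved in our setting in \cite{GNOreg}. Our contribution is to observe that these elliptic arguments are uniform in a sector of masses, and that this is all the parabolic theorem requires. Since the mean-value property is a substantial input, we also give a short proof of it. Apart from textbook facts, the only result we quote is the functional inequality \eqref{LSI} satisfied by the ensemble.

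Section \ref{sec2} contains the assumptions and the results. Section \ref{sec3} lists the intermediate statements, and Section \ref{sec4} proves them. The mean-value property is proved in Appendix \ref{app}, which a reader willing to quote \cite{GNOreg} may skip.

\section{Assumptions, notations and main results}\label{sec2}

We write scalar equations. All arguments apply verbatim to systems.

\subsection{Assumptions and notations}

\textbf{Assumptions on the coefficient field.} Fix $d\ge2$, $0<\lambda\le1$ and $\beta>0$. As in \cite{Cl}, let $a(x)=A(\mathcal G(x))$. Here $\mathcal G$ is a centered stationary Gaussian field whose covariance is bounded by $(1+|x|)^{-\beta}$, and $A$ is a Lipschitz map into real, possibly non-symmetric, matrices such that
\begin{equation}\label{ell}
\xi\cdot a\xi\ge\lambda|\xi|^2,\qquad |a\xi|\le|\xi|\qquad\text{for all }\xi\in\R^d .
\end{equation}
We write $\E{\cdot}$ for the expectation and $\|F\|_p=\E{|F|^p}^{1/p}$. For a functional $F=F(a)$, let $\partial^{\mathrm{fct}}_{x,\ell}F$ be the supremum of the directional derivatives of $F$ over all perturbations with $|\delta a|\le\mathbf 1_{B_\ell(x)}$. The ensemble satisfies a multiscale logarithmic Sobolev inequality \cite[Theorem 3.1(ii)]{DG2}. We use it in the following form \cite[Proposition 1.10]{DG1}: for all $p\ge2$,
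\begin{equation}\label{LSI}
\|F-\E F\|_p\lesssim\sqrt p\,\big\|\V(F)^{\frac12}\big\|_p,\qquad
\V(F):=\int_1^\infty\ell^{-d-1-\beta}\int_{\R^d}|\partial^{\mathrm{fct}}_{x,\ell}F|^2\dd x\dd\ell .
\end{equation}
Complex functionals are split into real and imaginary parts. We only use stationarity, \eqref{ell} and \eqref{LSI}. These three properties also hold for the transposed field $a^*$.

\medskip\noindent
\textbf{General notations.} We fix an arbitrary exponent $0<b<\beta\wedge d$ and set $\gamma:=\frac12+\frac{3d}{2b}$. The symbols $\lesssim$ and $C$ refer to constants that depend only on $d,\lambda,\beta,b$ and the constant in \eqref{LSI}. A dyadic number is a number $2^j$ with $j\in\{0,1,2,\dots\}$. The dot product is bilinear, also for complex vectors. We write
\[
[f]_r(x):=\Big(\fint_{B_r(x)}|f|^2\Big)^{\frac12},\qquad [f]_r:=[f]_r(0),\qquad
\|f\|_\omega:=\Big(\int\omega|f|^2\Big)^{\frac12},
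\]
and $H^1(\omega)$ for the Sobolev space with weight $\omega$. We set $g_r:=r^{-d}e^{-|\cdot|^2/r^2}$ and $\psi_r:=r^{-d}\psi(\cdot/r)$, where $\psi\in C_c^\infty(B_1)$ is even, nonnegative and of unit mass. Convolutions of stationary fields are evaluated at the origin unless stated otherwise. The two rates are
\[
\pi_*(r):=\begin{cases}r^\beta&\beta<d,\\ r^d/\log(1+r)&\beta=d,\\ r^d&\beta>d,\end{cases}
\qquad
\xi_{d,\beta}(r):=\begin{cases}(r+1)^{1-\frac\beta2}&\beta<2,\\
\log^{\frac12}(r+2)&\beta=2<d\ \text{ or }\ d=2<\beta,\\
\log(r+2)&\beta=d=2,\\ 1&\beta>2\text{ and }d>2.\end{cases}
\]
For $r,s\ge1$ they satisfy, with the last sum over dyadic $\rho$,
\begin{equation}\label{rates}
s^b\lesssim\frac{\pi_*(sr)}{\pi_*(r)}\lesssim s^d,\qquad
\fint_{B_{2r}}(1+|y|)^{-\beta}\dd y\lesssim\frac1{\pi_*(r)},\qquad
\sum_{\rho\le r}\frac{\rho^2}{\pi_*(\rho)}\lesssim\xi_{d,\beta}^2(r).
\end{equation}

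\medskip\noindent
\textbf{Correctors and fluxes.} Fix a unit vector $e$. We denote by $\phi(t)$ the weak solution of \eqref{para} in $L^2_{\mathrm{loc}}([0,\infty);H^1(e^{-|x|}))$. It is unique by the energy inequality and Gronwall's lemma, so it is the time dependent corrector of \cite{GO,Cl}. We set
\[
u:=\partial_t\phi,\qquad q(t):=a(\nabla\phi(t)+e),\qquad X(t):=(q(t),\nabla\phi(t)).
\]
Let $\theta:=\frac12\arcsin\lambda$ and $\Sigma:=\{z\in\mathbb C\setminus\{0\}:|\arg z|\le\frac\pi2+\theta\}$. For $z\in\Sigma$, Lemma \ref{Lenergy} below defines the massive corrector $\phi_z$ and its flux by
\begin{equation}\label{massive}
z\phi_z-\nabla\cdot q_z=0,\qquad q_z:=a(\nabla\phi_z+e),\qquad X_z:=(q_z,\nabla\phi_z).
\end{equation}
All these fields are stationary, by uniqueness. We abbreviate $\nabla_zw:=(\nabla w,|z|^{1/2}w)$.

\subsection{Quantitative results}

\begin{theorem}[Fluctuations of the time dependent flux]\label{T}
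Let $T>0$ and $r\ge1$.
\begin{itemize}
\item[(i)] We have
\[
|X(T)\star g_r-\E{X(T)\star g_r}|\le\mathcal C\,\pi_*^{-\frac12}(r).
\]
\item[(ii)] If $f_r\in C^1(\R^d)$ satisfies
\begin{equation}\label{fr}
|f_r(x)|+(1+|x|)|\nabla f_r(x)|\le(1+|x|)^{1-d}e^{-|x|/r},
\end{equation}
then
\[
|X(T)\star f_r-\E{X(T)\star f_r}|\le\mathcal C\,\xi_{d,\beta}(r).
\]
\end{itemize}
In each case $\mathcal C$ is a random variable such that
\begin{equation}\label{moment}
\E{\exp(\tfrac1C\mathcal C^\alpha)}\le2\qquad\text{for every}\quad 0<\alpha<\Big(\frac12+\frac{3d}{2(\beta\wedge d)}\Big)^{-1},
\end{equation}
with a constant $C$ that depends on $\alpha$ but not on $T$, $r$, $e$ or $f_r$.
\end{theorem}

\begin{cor}[Decay of the semigroup]\label{Cor}
There is $c=c(d,\lambda)<\infty$ such that for all $T\ge1$ and $R\ge\sqrt T$,
\[
\Big(R^{-d}\int e^{-\frac{|y|}{cR}}\,|(u(T,y),\sqrt T\nabla u(T,y))|^2\dd y\Big)^{\frac12}
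\le\mathcal C\,\eta_\beta(T),\qquad \eta_\beta(T):=T^{-\frac12}\pi_*^{-\frac12}(\sqrt T),
\]
where $\mathcal C$ satisfies \eqref{moment} uniformly in $T$ and $R$. By stationarity, $\|\nabla u(T,x)\|_2\lesssim T^{-\frac12}\eta_\beta(T)$.
\end{cor}

\begin{rem}
These statements contain Theorem 1 and Corollary 1 of \cite{Cl}.

The first bound there is $r^{-d/2}\mu_\beta(T)(1+\log^2(\sqrt T/r))$ for $1\le r\le\sqrt T$. Here $\mu_\beta(T)$ equals $T^{(d-\beta)/4}$, $\log^{1/2}T$ or $1$ according as $\beta<d$, $\beta=d$ or $\beta>d$. (Near $T=1$ one must read $\log(1+T)$ for $\log T$, since the bound would otherwise vanish.) As $\pi_*^{-1/2}(r)\lesssim r^{-d/2}\mu_\beta(r^2)\le r^{-d/2}\mu_\beta(T)$, part (i) implies this bound and removes its growth in $T$.

The second bound there concerns $T=r^2$ and functions with
\[
|f_r(x)|\lesssim|x|\int_1^{r^2}s^{-1}g_{\sqrt s}(x)\dd s,\qquad
|\nabla f_r(x)|\lesssim|x|^2\int_1^{r^2}s^{-2}g_{\sqrt s}(x)\dd s .
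\]
Such functions satisfy \eqref{fr} up to a constant. Indeed, $e^{-|x|^2/s}\lesssim e^{-|x|/r}e^{-|x|^2/2s}$ for $s\le r^2$, and $\int_1^\infty s^{-1-m/2}e^{-|x|^2/2s}\dd s\lesssim(1+|x|)^{-m}$ for $m=d,d+2$. The rate in \cite{Cl} is $\xi_{d,\beta}(r)$, except for $\beta<2=d$, where it carries an extra logarithm.

Finally, \cite{Cl} obtains \eqref{moment} in the smaller range $\alpha<(\frac12+\frac{2(d+1)}{\beta\wedge d})^{-1}$.
\end{rem}

\section{Structure of the proof}\label{sec3}

\subsection{Main steps}

Lemma \ref{Lcontour} reduces $X(T)$ to the elliptic fields $X_z$. By Lemma \ref{Lderiv}, the derivative of an average of $X_z$ is the product of $\nabla\phi_z+e$ with the gradient of a dual solution. Lemma \ref{Lpoint} bounds both factors uniformly in $z$. Inserting these bounds into \eqref{LSI} gives Proposition \ref{Pfluct}, and the two parts of Theorem \ref{T} are special cases of it.

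\subsection{Deterministic results}

\begin{lemma}[Weighted energy estimate]\label{Lenergy}
There is $\kappa=\kappa(d,\lambda)\in(0,1]$ with the following property. Let $z\in\Sigma$, and let $\omega>0$ be locally Lipschitz with $|\nabla\omega|\le\kappa|z|^{1/2}\omega$. For $f,k\in L^2(\omega)$, the equation $zw-\nabla\cdot a\nabla w=f+\nabla\cdot k$ has a unique solution $w\in H^1(\omega)$, and
\[
\|\nabla_zw\|_\omega\lesssim|z|^{-\frac12}\|f\|_\omega+\|k\|_\omega .
\]
The solution does not depend on the choice of such a weight.
\end{lemma}

The weight $\omega_R:=R^{-d}e^{-\kappa|\cdot|/R}$ and its translates are admissible when $R\ge|z|^{-1/2}$. Taking $f=0$ and $k=ae$ defines $\phi_z$ and shows that
\begin{equation}\label{apriori}
[\nabla_z\phi_z]_R(x)\lesssim\|\nabla_z\phi_z\|_{\omega_R(\cdot-x)}\lesssim1\qquad\text{for all }x\in\R^d\text{ and }R\ge|z|^{-\frac12}.
\end{equation}
Let $\Gamma$ be the boundary of $\Sigma\cap\{|z|\ge1\}$, oriented by increasing argument. The factor $e^\zeta$ decays exponentially along its two rays.

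\begin{lemma}[Contour representation]\label{Lcontour}
For all $t>0$,
\begin{equation}\label{contour}
X(t)=\frac1{2\pi i}\int_\Gamma e^\zeta X_{\zeta/t}\,\frac{\mathrm{d}\zeta}{\zeta}.
\end{equation}
Moreover, for $R\ge1\vee\sqrt t$,
\begin{equation}\label{smooth}
\|u(t)\|_{\omega_R}\lesssim t^{-\frac12},\qquad
\sqrt t\,\|\nabla u(t)\|_{\omega_R}\lesssim\|u(\tfrac t2)\|_{\omega_R}.
\end{equation}
\end{lemma}

\begin{lemma}[Functional derivative]\label{Lderiv}
Let $z\in\Sigma$, and let $H=(h,k)\in L^2(\R^d)$ be such that $F:=\int H\cdot X_z$ converges absolutely. Let $v\in H^1(\R^d)$ solve
\begin{equation}\label{dual}
zv-\nabla\cdot a^*(\nabla v+h)=\nabla\cdot k .
\end{equation}
Then the derivative of $F$ in a bounded, compactly supported direction $\delta a$ is
\[
\delta F=\int(\nabla v+h)\cdot\delta a\,(\nabla\phi_z+e).
\]
In particular $|\partial^{\mathrm{fct}}_{x,\ell}F|\lesssim\int_{B_\ell(x)}D$, where $D:=|\nabla v+h|\,|\nabla\phi_z+e|$.
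\end{lemma}

\subsection{Large-scale regularity results}

The next statement is contained in \cite{GNOreg}; see also \cite[Lemma 1]{GNOq}. We prove it in Appendix \ref{app}, using only Lemmas \ref{Lenergy} and \ref{Lderiv} from the main text.

\begin{proposition}[Mean-value property]\label{Pmv}
There is a random variable $r_*\ge1$, with $\|r_*\|_p\lesssim p^{1/b}$ for all $p\ge1$, such that almost surely every function $w$ that is $a$-harmonic or $a^*$-harmonic in a ball $B_R$ satisfies
\[
[\nabla w]_r\lesssim[\nabla w]_R\qquad\text{for }r_*\le r\le R .
\]
\end{proposition}

We write $r_*(x)$ for the radius associated with $a(\cdot+x)$. The mean-value property extends to the resolvent, uniformly in the mass.

\begin{lemma}[Lipschitz estimate for the resolvent]\label{Llip}
Let $z\in\Sigma$, $x\in\R^d$ and $1\le r\le R$. Suppose that $w\in H^1(B_R(x))$ solves $zw-\nabla\cdot a(\nabla w+h)=\nabla\cdot k$ in $B_R(x)$, and set $H=(h,k)$. Then
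\[
[\nabla w]_r(x)\lesssim r_*^{d/2}(x)\big([\nabla_zw]_R(x)+N\big),\qquad N:=\sup_{B_R(x)}\big(|H|+R|\nabla H|\big).
\]
The same holds with $a^*$ in place of $a$.
\end{lemma}

We call $H=(h,k)$ a \emph{bump of scale} $\rho\ge1$ if it is deterministic and Lipschitz, vanishes outside $B_\rho$, and satisfies $|H|+\rho|\nabla H|\le\rho^{-d}$.

\begin{lemma}[Pointwise bounds]\label{Lpoint}
Let $z\in\Sigma$, let $H$ be a bump of scale $\rho$, and let $v$ solve \eqref{dual}. For all $x\in\R^d$, almost surely,
\[
[\nabla\phi_z+e]_1(x)\lesssim r_*^{d/2}(x),\qquad
[\nabla v+h]_1(x)\lesssim\frac{r_*^{d/2}(0)\,r_*^{d/2}(x)}{(\rho+|x|)^d}.
\]
\end{lemma}

\subsection{Control of the fluctuations}

From now on, sums over $\rho$ and $\rho'$ run over dyadic numbers.

\begin{proposition}[Fluctuations of general averages]\label{Pfluct}
Let $H=\sum_\rho m_\rho H_\rho$, where $H_\rho$ is a bump of scale $\rho$ and the numbers $m_\rho\ge0$ are summable. Set $S_\rho:=\sum_{\rho'\le\rho}m_{\rho'}$. If $Y=X_z$ with $z\in\Sigma$, or $Y=X(T)$ with $T>0$, then for all $p\ge2$,
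\begin{equation}\label{master}
\Big\|\int H\cdot(Y-\E Y)\Big\|_p\lesssim p^\gamma\Big(\sum_\rho\frac{S_\rho}{\pi_*(\rho)}\sum_{\rho'\le\rho}S_{\rho'}\Big)^{\frac12}.
\end{equation}
\end{proposition}

\section{Proofs}\label{sec4}

\subsection{Proof of the deterministic results}

\begin{proof}[Proof of Lemma \ref{Lenergy}]
Let $\omega\ge0$ be any weight and $J:=\int\omega\nabla\overline w\cdot a\nabla w$. By \eqref{ell}, $\operatorname{Re}J\ge\lambda\|\nabla w\|_\omega^2\ge\lambda|J|$, so $|\arg J|\le\frac\pi2-2\theta$ unless $J=0$. The angle between $z$ and $J$ is thus at most $\pi-\theta$, and
\begin{equation}\label{coercive}
\Big|\int\omega\,\big(z|w|^2+\nabla\overline w\cdot a\nabla w\big)\Big|\gtrsim\|\nabla_zw\|_\omega^2 .
\end{equation}
Testing the equation with $\omega\overline w$ produces one more term on the left, $\int\overline w\,\nabla\omega\cdot a\nabla w$. Its modulus is at most $\kappa\|\nabla_zw\|^2_\omega$, so it is absorbed for small $\kappa$. The Lax--Milgram lemma in $H^1(\omega)$ now gives existence, uniqueness and the estimate. Solutions for two admissible weights agree, because the minimum of the two weights is admissible.
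\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcontour}]
Fix $R\ge1$ and let $t\le R^2$. By Lemma \ref{Lenergy}, $z-\nabla\cdot a\nabla$ is invertible on the spaces with weight $\omega_R$ for $z\in\Sigma$ with $|z|\ge R^{-2}$. Its inverse is therefore holomorphic near this set. Define
\[
\tilde\phi(t):=\frac1{2\pi i}\int_{\Gamma/t}e^{zt}\phi_z\frac{\mathrm{d}z}z .
\]
By Cauchy's theorem we may replace $\Gamma/t$ by the fixed contour $\Gamma/R^2$, and then differentiate in $t$. Using \eqref{massive} and $\frac1{2\pi i}\int_\Gamma e^\zeta\frac{\mathrm{d}\zeta}\zeta=1$, we get
\[
\partial_t\tilde\phi(t)=\frac1{2\pi i}\int_{\Gamma/t}e^{zt}\phi_z\dd z=\nabla\cdot a(\nabla\tilde\phi(t)+e).
\]
By \eqref{apriori}, the norms in $L^2(\omega_R)$ of $\tilde\phi(t)$, $\nabla\tilde\phi(t)$ and $\partial_t\tilde\phi(t)$ are $\lesssim t^{1/2}$, $1$ and $t^{-1/2}$ respectively. Hence $\tilde\phi$ solves \eqref{para}, so $\tilde\phi=\phi$. This proves \eqref{contour} and the first bound in \eqref{smooth}.

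The function $u$ solves $\partial_tu=\nabla\cdot a\nabla u$ on $[\frac t2,t]$. The usual formula for analytic semigroups (see \cite[Chapters 1--2]{Pa}) gives
\[
u(t)=\frac1{2\pi i}\int_{\Gamma/t}e^{zt/2}(z-\nabla\cdot a\nabla)^{-1}u(\tfrac t2)\dd z .
\]
The second bound in \eqref{smooth} follows from Lemma \ref{Lenergy} with $f=u(\frac t2)$ and $k=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lderiv}]
The difference quotient $\frac1s(\phi_z(a+s\delta a)-\phi_z(a))$ solves
\[
zw-\nabla\cdot(a+s\delta a)\nabla w=\nabla\cdot\delta a(\nabla\phi_z+e),
\]
and $\delta a(\nabla\phi_z+e)\in L^2(\R^d)$. As $s\to0$, it therefore converges in $H^1(\R^d)$ to the solution $\delta\phi$ of this equation with $s=0$. Thus
\[
\delta F=\int h\cdot\delta a(\nabla\phi_z+e)+\int(a^*h+k)\cdot\nabla\delta\phi .
\]
Test \eqref{dual} with $\delta\phi$, and then the equation for $\delta\phi$ with $v$. The last integral becomes
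\[
-\int\big(zv\,\delta\phi+\nabla v\cdot a\nabla\delta\phi\big)=\int\nabla v\cdot\delta a(\nabla\phi_z+e).\qedhere
\]
\end{proof}

\subsection{Proof of the large-scale regularity results}

\begin{proof}[Proof of Lemma \ref{Llip}]
Take $x=0$. It suffices to prove
\begin{equation}\label{lipgoal}
[\nabla w]_\rho\lesssim[\nabla_zw]_R+N\qquad\text{for }r_*\wedge R\le\rho\le R,
\end{equation}
since $[\nabla w]_r\le r_*^{d/2}[\nabla w]_{r_*\wedge R}$ for $1\le r\le r_*\wedge R$. Let $K$ be a large constant and $R_0:=R\wedge(K^{-1}|z|^{-1/2})$. Above the scale $R_0$ the mass gives the estimate, and below it the mass is a small perturbation.

\step{Step 1. Scales above $R_0$.} Let $2\rho\le R$ and let $\eta$ be a cut-off for $B_\rho$ in $B_{2\rho}$. Testing with $\eta^2\overline w$ and using \eqref{coercive} gives the Caccioppoli inequality
\[
[\nabla_zw]_\rho\le C\rho^{-1}[w]_{2\rho}+CN .
\]
For $\rho\ge K|z|^{-1/2}$ and $K$ large, the right-hand side is at most $\frac12[\nabla_zw]_{2\rho}+CN$. We iterate this, and compare volumes over the remaining bounded range of scales. This gives
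\begin{equation}\label{lip1}
[\nabla_zw]_\rho\lesssim_K[\nabla_zw]_R+N\qquad\text{for }R_0\le\rho\le R .
\end{equation}

\step{Step 2. Scales below $R_0$.} We may assume $r_*\le R_0$. Consider the finitely many radii $\rho_j:=2^{-j}R_0\ge r_*$, and set $m:=\max_j[\nabla w]_{\rho_j}$. The function $\tilde w(y):=w(y)+h(0)\cdot y$ solves
\[
-\nabla\cdot a\nabla\tilde w=-zw+\nabla\cdot\big(a(h-h(0))+k-k(0)\big).
\]
Let $w_j\in H^1_0(B_{\rho_j})$ solve the equation with the same right-hand side. The energy estimate and Poincar\'e's inequality give
\[
[\nabla w_j]_{\rho_j}\lesssim\rho_j|z|[w]_{\rho_j}+\rho_jR^{-1}N .
\]
Applying Poincar\'e's inequality on the successive balls also gives $[w]_{\rho_j}\lesssim[w]_{R_0}+R_0m$. In $B_{\rho_i}$ we write
\[
\tilde w=(\tilde w-w_0)+\sum_{j<i}(w_j-w_{j+1})+w_i .
\]
The function $\tilde w-w_0$ is $a$-harmonic in $B_{R_0}$, and $w_j-w_{j+1}$ is $a$-harmonic in $B_{\rho_{j+1}}$. We apply Proposition \ref{Pmv} to each of them and use $\sum_j\rho_j\le2R_0$:
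\[
m\lesssim[\nabla w]_{R_0}+N+\sum_j[\nabla w_j]_{\rho_j}\lesssim[\nabla_zw]_{R_0}+N+R_0^2|z|\,m .
\]
These constants do not depend on $K$, and $R_0^2|z|\le K^{-2}$. We absorb the last term by fixing $K$ large. Together with \eqref{lip1}, this proves \eqref{lipgoal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lpoint}]
The first bound follows from Lemma \ref{Llip} with $H=(e,0)$ and $R=1\vee|z|^{-1/2}$, and from \eqref{apriori}. In the second bound, the contribution of $h$ is clear. If $|x|\le4\rho$, we apply Lemma \ref{Llip} to $v$ in $B_\rho(x)$ and use $\|\nabla_zv\|_{L^2}\lesssim\|H\|_{L^2}\lesssim\rho^{-d/2}$.

Now let $R:=|x|/2\ge2\rho$, $B:=B_R(x)$ and $I:=\int_B|\nabla_zv|^2$. Let $w\in H^1(\R^d)$ solve
\[
zw-\nabla\cdot a\nabla w=|z|\mathbf 1_B\overline v-\nabla\cdot(\mathbf 1_B\nabla\overline v).
\]
Lemma \ref{Lenergy} gives $\|\nabla_zw\|_{L^2}\lesssim I^{1/2}$, and the right-hand side of this equation vanishes in $B_R$. Test the equation with $v$, test \eqref{dual} with $w$, and apply Lemma \ref{Llip} to $w$ in $B_R$:
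\[
I=-\int(a^*h+k)\cdot\nabla w\lesssim[\nabla w]_\rho\lesssim r_*^{d/2}(0)[\nabla_zw]_R\lesssim r_*^{d/2}(0)R^{-d/2}I^{\frac12}.
\]
Hence $[\nabla_zv]_R(x)\lesssim r_*^{d/2}(0)R^{-d}$. Since $H$ vanishes in $B$, Lemma \ref{Llip} applied to $v$ in $B$ concludes the proof.
\end{proof}

\subsection{Proof of the control of the fluctuations}

\begin{proof}[Proof of Proposition \ref{Pfluct}]
By \eqref{contour}, Minkowski's inequality and $\int_\Gamma|e^\zeta/\zeta|\,|\mathrm{d}\zeta|\lesssim1$, it is enough to treat $Y=X_z$. Let $F$, $v$ and $D$ be as in Lemma \ref{Lderiv}; the integral $F$ converges absolutely by \eqref{apriori}. We have $|B_\ell(x)\cap B_\ell(y)|\lesssim\ell^d\mathbf 1_{|x-y|<2\ell}$. Expanding the square in $\V(F)$ and integrating in $\ell$ therefore gives
\begin{equation}\label{VF}
\V(F)\lesssim\iint\frac{D(x)D(y)}{(1+|x-y|)^\beta}\dd x\dd y
\lesssim\iint\frac{\bar D(x)\bar D(y)}{(1+|x-y|)^\beta}\dd x\dd y,\qquad\bar D(x):=\fint_{B_1(x)}D .
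\end{equation}
The second inequality holds because the kernel changes by a bounded factor on unit balls. By the Cauchy--Schwarz inequality, the linearity of $H\mapsto v$ and Lemma \ref{Lpoint},
\[
\bar D(x)\lesssim r_*^{d/2}(0)\,r_*^d(x)\sum_{\rho'}m_{\rho'}(\rho'+|x|)^{-d}.
\]
Next, $(\rho'+|x|)^{-d}\lesssim\sum_{\rho\ge\rho'}\rho^{-d}\mathbf 1_{B_\rho}(x)$. H\"older's inequality and the moments of $r_*$ thus yield
\[
\|\bar D(x)\|_p\lesssim p^{\frac{3d}{2b}}\sum_\rho S_\rho\,\rho^{-d}\mathbf 1_{B_\rho}(x).
\]
We insert this into \eqref{VF}, using Minkowski's inequality in $L^{p/2}$ and the Cauchy--Schwarz inequality:
\[
\|\V(F)\|_{p/2}\lesssim p^{\frac{3d}b}\sum_\rho\sum_{\rho'\le\rho}S_\rho S_{\rho'}\fint_{B_{\rho'}}\fint_{B_\rho}(1+|x-y|)^{-\beta}\dd x\dd y .
\]
By \eqref{rates}, the double average is $\lesssim1/\pi_*(\rho)$. Now \eqref{LSI} gives \eqref{master}.
\end{proof}

\subsection{Proof of the main results}

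If $\|\mathcal C\|_p\lesssim p^\gamma$ for all $p\ge2$, expanding the exponential shows that $\E{\exp(\frac1C\mathcal C^{1/\gamma})}\le2$ for some $C$. Since $b<\beta\wedge d$ is arbitrary, \eqref{moment} follows from such moment bounds.

\begin{proof}[Proof of Theorem \ref{T}]
Each component of $X(T)\star f$ has the form $\int H\cdot X(T)$, where $H$ is $f(-\,\cdot)$ times a unit vector. Let $\vartheta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. For a dyadic $\rho_0$ we decompose
\[
H=\vartheta(\tfrac\cdot{\rho_0})H+\sum_{\rho>\rho_0}\big(\vartheta(\tfrac\cdot\rho)-\vartheta(\tfrac{2\,\cdot}\rho)\big)H .
\]
The term of index $\rho>\rho_0$ is supported in $\{\rho/4\le|x|\le\rho\}$.

(i) For $f=g_r$, take $\rho_0\in[r,2r)$. Then $m_\rho\lesssim(\rho/r)^{d+2}e^{-\rho^2/(16r^2)}\mathbf 1_{\rho\ge r}$, so $S_\rho\lesssim\mathbf 1_{\rho\ge r}$. By \eqref{rates}, the sum in \eqref{master} is at most a constant times
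\begin{equation}\label{sum1}
\sum_{\rho\ge r}\frac{\log(2\rho/r)}{\pi_*(\rho)}\lesssim\frac1{\pi_*(r)} .
\end{equation}

(ii) For $f=f_r$, take $\rho_0=1$. Then $m_\rho\lesssim\rho\,e^{-\rho/(4r)}$, so $S_\rho\lesssim\rho\wedge r$. By \eqref{sum1} and \eqref{rates}, the sum in \eqref{master} is at most a constant times
\[
\sum_{\rho\le r}\frac{\rho^2}{\pi_*(\rho)}+r^2\sum_{\rho>r}\frac{\log(2\rho/r)}{\pi_*(\rho)}
\lesssim\sum_{\rho\le r}\frac{\rho^2}{\pi_*(\rho)}\lesssim\xi^2_{d,\beta}(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Take $c=1/\kappa$, fix $p\ge2$, and set $U(t):=\big\|\,\|u(t)\|_{\omega_R}\big\|_p$ for $\frac12\le t\le T$. Let $\delta\in(0,1)$, $\delta^{-2}\le t\le T$ and $r:=\delta\sqrt t\in[1,R]$. Since $\omega_R$ changes by a bounded factor on balls of radius $r$, \eqref{smooth} gives
\[
\|u(t)-u(t)\star\psi_r\|_{\omega_R}\lesssim r\|\nabla u(t)\|_{\omega_R}\lesssim\delta\|u(\tfrac t2)\|_{\omega_R}.
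\]
By \eqref{para}, $u(t)=\nabla\cdot(q(t)-\E{q(t)})$. The field $(r\nabla\psi_r,0)$ is a bounded multiple of a bump of dyadic scale in $[r,2r)$. Proposition \ref{Pfluct}, \eqref{sum1} and stationarity therefore give, at every point $x$,
\[
\|u(t)\star\psi_r(x)\|_p\lesssim p^\gamma r^{-1}\pi_*^{-\frac12}(r)\lesssim_\delta p^\gamma\eta_\beta(t).
\]
By Minkowski's inequality, $U(t)\le C\delta\,U(\frac t2)+C_\delta\,p^\gamma\eta_\beta(t)$. As $\eta_\beta(\frac t2)\lesssim\eta_\beta(t)$, we can fix $\delta$ so small that
\[
\frac{U(t)}{\eta_\beta(t)}\le\frac12\,\frac{U(t/2)}{\eta_\beta(t/2)}+Cp^\gamma\qquad\text{for }\delta^{-2}\le t\le T .
\]
For $\frac12\le t\le\delta^{-2}\wedge T$, the ratio $U/\eta_\beta$ is bounded by \eqref{smooth}. Iterating, $U(t)\lesssim p^\gamma\eta_\beta(t)$ on $[\frac12,T]$. The gradient bound follows from \eqref{smooth} once more.
\end{proof}

\appendix
\section{Large-scale regularity: proof of Proposition \ref{Pmv}}\label{app}

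The argument assembles known ideas. Hole-filling gives a small algebraic rate of fluctuations, as in \cite{FO,GNOreg}. Averaging a massive corrector over a much larger ball gives good tails, as in \cite{GNOreg}. The oscillating test functions of Murat and Tartar \cite{MT} give approximation by solutions of a constant-coefficient equation. The iteration of \cite{AS} concludes. Neither the flux corrector nor the homogenized matrix is needed.

By symmetry it suffices to treat $a^*$-harmonic functions; one then takes the larger of the two radii. For $M\ge1$ we write $\phi,q$ for $\phi_z,q_z$ with $z=M^{-2}$. By \eqref{apriori},
\begin{equation}\label{A0}
M^{-1}[\phi]_R(x)+[\nabla\phi]_R(x)+[q]_R(x)\lesssim1\qquad\text{for }R\ge M .
\end{equation}

\step{Step 1. Hole-filling.} We claim that for some $\varepsilon=\varepsilon(d,\lambda,\beta)\in(0,1\wedge\beta)$,
\begin{equation}\label{A1}
E(\ell):=\int_{B_\ell(x)}|\nabla\phi|^2\lesssim M^{d-\varepsilon}\ell^\varepsilon\qquad\text{for }x\in\R^d\text{ and }\ell\le M .
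\end{equation}
Test \eqref{massive} with $\eta^2(\phi-c)$, where $\eta$ is a cut-off for $B_\ell(x)$ in $B_{2\ell}(x)$ and $c$ is the mean of $\phi$ on the annulus between these balls. By Poincar\'e's inequality and \eqref{A0}, the massive term is at most
\[
CM^{-2}\|\phi\|_{L^2(B_{2M}(x))}\,\ell\,E(2\ell)^{\frac12}\lesssim\ell M^{d-1}.
\]
The terms containing $e$ contribute $C\ell^d\le C\ell M^{d-1}$ after Young's inequality. Poincar\'e's inequality on the annulus then gives $E(\ell)\le C(E(2\ell)-E(\ell))+C\ell M^{d-1}$. Hence $E(\ell)\le\frac C{C+1}E(2\ell)+\ell M^{d-1}$. Choose $\varepsilon$ with $2^\varepsilon\frac C{C+1}<1$, and iterate from $E(2M)\lesssim M^d$ to obtain \eqref{A1}.

\step{Step 2. Two deterministic sensitivity bounds.} Let $R\ge M$, and let $h\in L^2$ be supported in $B_{2R}$. Consider $F=\int h\cdot q$, with $v$ and $D$ as in Lemma \ref{Lderiv}. Lemma \ref{Lenergy} with the weight $1/\omega_R$, together with \eqref{apriori}, gives
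\[
\int D\le\|\nabla v+h\|_{1/\omega_R}\|\nabla\phi+e\|_{\omega_R}\lesssim R^{d/2}\|h\|_{L^2}.
\]
We bound $\int_{B_\ell(x)}D$ either by $\int D$ or by the Cauchy--Schwarz inequality, and use $\|\nabla v\|_{L^2}\lesssim\|h\|_{L^2}$:
\[
\int\Big(\int_{B_\ell(x)}D\Big)^2\dd x\lesssim\ell^d\|h\|^2_{L^2}\min\Big\{R^d,\ \sup_x\int_{B_\ell(x)}|\nabla\phi+e|^2\Big\}.
\]
If $R=M$, the minimum is $\lesssim M^{d-\varepsilon}\ell^\varepsilon$ for all $\ell\ge1$, by \eqref{A1}. For any $R\ge M$ and $0<b'<\beta\wedge d$, it is $\lesssim M^d(R\wedge\ell)^d\le M^dR^{d-b'}\ell^{b'}$, by \eqref{A0}. Integrating in $\ell$, we get
\begin{equation}\label{A2}
\V(F)\lesssim M^{d-\varepsilon}\|h\|_{L^2}^2\quad\text{if }R=M,\qquad
\V(F)\lesssim M^dR^{d-b'}\|h\|_{L^2}^2\quad\text{if }R\ge M .
\end{equation}

\step{Step 3. Definition of $r_*$.} Fix $\delta\in(0,\frac12)$ such that $b':=b+(d+1)\delta<\beta\wedge d$. For dyadic $R$, set
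\[
M:=R^\delta,\qquad L:=M^{1-\frac\varepsilon{2d}},\qquad G:=(q-\E q)\star\psi_L,\qquad F_R:=\big([G]_R^2+M^{-\frac\varepsilon2}\big)^{\frac12}.
\]
By \eqref{LSI} and the first bound in \eqref{A2}, $\E{|G|^2}\lesssim M^{d-\varepsilon}L^{-d}=M^{-\varepsilon/2}$. Hence $\E{F_R}\lesssim M^{-\varepsilon/4}$. By the chain rule, the derivative of $F_R$ at a given $a$ equals that of $\int h\cdot q$, with the frozen field
\[
h=\frac{\psi_L\star(\mathbf 1_{B_R}G)}{|B_R|\,F_R}.
\]
This field is supported in $B_{2R}$ and satisfies $\|h\|_{L^2}\lesssim R^{-d/2}$. The second bound in \eqref{A2} thus gives $\V(F_R)\lesssim M^dR^{-b'}=R^{-b-\delta}$. Now take $R$ large and $p=R^b$ in \eqref{LSI}:
\[
\|F_R\|_p\lesssim R^{-\delta\varepsilon/4}+R^{-\delta/2}\lesssim R^{-\delta\varepsilon/4}.
\]
Let $\nu:=\frac{\delta\varepsilon}{4d}$. By Markov's inequality, the event $F_R>R^{-\nu}$ has probability at most $e^{-R^b}$ for large $R$.

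Let $C_0$ be a large constant, fixed in Step 5. We define $r_*$ as the smallest dyadic number $\ge C_0$ such that $F_R\le R^{-\nu}$ for all dyadic $R\ge r_*$ and all coordinate vectors $e$. A union bound shows that $r_*>R$ has probability $\lesssim e^{-R^b}$ for dyadic $R\ge C_0$. Hence $\|r_*\|_p\lesssim p^{1/b}$. Note also that $L/M\le R^{-\nu}$ and $M/R\le R^{-\nu}$.

\step{Step 4. Approximation by a constant-coefficient equation.} Let $R\ge r_*$ be dyadic, with $M$ and $L$ as in Step 3. Define the matrix $\bar a$, which depends on $R$, by $\bar ae:=\E q$. It is bounded by \eqref{A0}. Testing \eqref{massive} with $\phi$ and using stationarity gives $M^{-2}\E{\phi^2}+\E{\nabla\phi\cdot q}=0$. Since $\E{\nabla\phi}=0$, it follows that
\[
e\cdot\bar ae\ge\E{(\nabla\phi+e)\cdot a(\nabla\phi+e)}\ge\lambda .
\]
Let $w$ be $a^*$-harmonic in $B_R$. We claim that for all $\zeta\in C_c^\infty(B_{R/2})$,
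\begin{equation}\label{A3}
\Big|\int\zeta\,(a^*-\bar a^*)\nabla w\Big|\lesssim R^{-\nu}\Lambda,\qquad
\Lambda:=R^d[\nabla w]_R\sum_{j=0}^2R^j\sup|\nabla^j\zeta| .
\end{equation}
We may assume $\int_{B_R}w=0$, so that $[w]_R\lesssim R[\nabla w]_R$. Write $Pf:=f-f\star\psi_L$. The operator $P$ is symmetric, commutes with $\nabla$, and satisfies $\|Pf\|_{L^2}\le L\|\nabla f\|_{L^2}$. For a coordinate vector $e$ we have
\[
e\cdot(a^*-\bar a^*)\nabla w=G\cdot\nabla w+Pq\cdot\nabla w-\nabla\phi\cdot a^*\nabla w .
\]
Multiply by $\zeta$ and integrate. In the second term, write $\zeta\nabla w=\nabla(\zeta w)-w\nabla\zeta$ and use \eqref{massive}. In the third term, use the equation for $w$. The result is
\[
\int\zeta\,G\cdot\nabla w-M^{-2}\int\phi\,P(\zeta w)-\int q\cdot P(w\nabla\zeta)+\int\phi\,\nabla\zeta\cdot a^*\nabla w .
\]
All integrands are supported in $B_R$. By \eqref{A0}, the four terms are bounded by $C\Lambda$ times $F_R$, $L/M$, $L/R$ and $M/R$ respectively. This proves \eqref{A3}.

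Now let $\tau:=R^{-\nu/(d+4)}$, which is at most $\frac14$ if $C_0$ is large, and set $\bar w:=w\star\psi_{\tau R}$. In $B_{R/4}$ we have $\nabla\cdot\bar a^*\nabla\bar w=\nabla\cdot\big(\psi_{\tau R}\star(\bar a^*-a^*)\nabla w\big)$. We apply \eqref{A3} to the translates of $\partial_i\psi_{\tau R}$, and use $R^{-\nu}\tau^{-d-3}=\tau$. With the standard mollification estimate, this gives
\begin{equation}\label{A4}
R\sup_{B_{R/4}}|\nabla\cdot\bar a^*\nabla\bar w|+R^{-1}[w-\bar w]_{R/4}\lesssim\tau[\nabla w]_R .
\end{equation}

\step{Step 5. Iteration.} Let $\Exc(w,\rho):=\rho^{-1}\min[w-\mathfrak p]_\rho$, the minimum being over affine functions $\mathfrak p$. The interior $C^{1,1/2}$ estimate for constant coefficients (see \cite{Gi}) gives, for $\sigma\le\frac18$,
\[
\Exc(\bar w,\sigma R)\lesssim\sigma^{\frac12}\Big(\Exc(\bar w,\tfrac R4)+R\sup_{B_{R/4}}|\nabla\cdot\bar a^*\nabla\bar w|\Big).
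\]
Combine this with \eqref{A4}, and fix $\sigma$ to be a sufficiently small power of $\frac12$. For all dyadic $R\ge r_*$ and all $w$ that are $a^*$-harmonic in $B_R$, we obtain
\begin{equation}\label{A5}
\Exc(w,\sigma R)\le\tfrac12\Exc(w,R)+CR^{-\nu'}[\nabla w]_R,\qquad\nu':=\tfrac\nu{d+4}.
\end{equation}
Let $w$ be $a^*$-harmonic in $B_{R_0}$, with $R_0\ge r_*$ dyadic. Consider the finitely many radii $R_j:=\sigma^jR_0\ge r_*$. Set $\mathcal E_j:=\Exc(w,R_j)$ and $m:=\max_j[\nabla w]_{R_j}$, and let $s_j$ be the slope of the optimal affine function on $B_{R_j}$. Poincar\'e's inequality gives $\mathcal E_0+|s_0|\lesssim[\nabla w]_{R_0}$, and the triangle inequality gives $|s_{j+1}-s_j|\lesssim\mathcal E_j$. Summing \eqref{A5} over $j$, we find
\[
\max_j|s_j|+\sum_j\mathcal E_j\lesssim[\nabla w]_{R_0}+C_0^{-\nu'}m .
\]
Caccioppoli's inequality gives $[\nabla w]_{R_{j+1}}\lesssim\mathcal E_j+|s_j|$. Hence $m\lesssim[\nabla w]_{R_0}+C_0^{-\nu'}m$, with a constant independent of $C_0$. We fix $C_0$ large enough to absorb the last term. General radii $r_*\le r\le R$ follow by comparing volumes. \qed

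\end{document}
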